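\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ce}{\mathsf e}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{Ass}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title{The pool approximation of the cavity equation: time-uniform bounds and the finite-size shift of the Anderson transition}
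\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the particle approximation of the cavity equation of the Anderson model on the Bethe lattice, known as the pool method or population dynamics. For box, Gaussian, Cauchy and similar potentials, at any disorder and any energy inside the spectrum, we prove a $1/N$ bias bound and Gaussian concentration for harmonic observables. Both are uniform in the number of iterations and hold down to real energies. We then determine the error made by a pool of size $N$ on the localization criterion. The growth rate of the imaginary parts is underestimated by $\chi/\log^2N$ to leading order, with $\chi>0$ explicit, and the transition of the algorithm is displaced accordingly. The proofs combine a backward error decomposition with a stability estimate that comes from the holomorphic dependence of the cavity map on its input law.
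\end{abstract}

\section{Introduction}

Let $K\geq2$ be an integer and let $H$ be the Anderson Hamiltonian on the regular tree of degree $K+1$, that is, the sum of the adjacency operator and of an i.i.d.\ potential distributed as $V$. If one edge at a vertex is removed, the diagonal Green function $G$ at that vertex, at the spectral parameter $E+i\eta$, solves the cavity equation
\begin{equation}\label{eq:cavity}
G\overset{d}{=}\frac1{V-E-i\eta-\sum_{k=1}^KG_k},
\end{equation}
in which the $G_k$ are copies of $G$ and all variables on the right are independent.

Since the work of Abou-Chacra, Anderson and Thouless~\cite{ACAT}, this equation has been solved numerically with a system of $N$ particles $(G^1_t,\dots,G^N_t)$. The algorithm is called the pool method, or population dynamics~\cite{MP,AB}, and it remains a standard tool of the field (see \textit{e.g.}~\cite{PPPRS,PBT,SV}). A generation is built from the previous one as follows:
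\begin{itemize}
\item each new particle picks $K$ parents uniformly at random,
\item it draws a fresh copy of $V$,
\item it takes the value given by the right-hand side of~\eqref{eq:cavity}.
\end{itemize}
To locate the transition, one sets $\eta=0$, gives the particles infinitesimal imaginary parts $Y^j_t$, and measures their growth rate. The theory of~\cite{ACAT} leads to a rate $\Lambda$ computed from a transfer operator, and $\Lambda<0$ is the criterion for localization.

In practice $t$ is sent to infinity, and $\eta$ to zero, at fixed $N$. We ask whether the algorithm is correct in this order of limits, and how large its error is. There are two answers, according to the quantity measured.

For averages of a harmonic function $\hat f$ with $|\hat f|\leq1$, the method is as accurate as independent sampling. We obtain (Theorem~\ref{thm:conc}) a bias $O(1/N)$ and
\[
\sup_{0\leq\eta\leq1}\ \sup_{t\geq C\log N}\ \Pb\Big(\Big|\frac1N\sum_{j}\hat f(G^j_t)-\mu_\eta(f)\Big|\geq u+\frac CN\Big)\leq2e^{-cNu^2},
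\]
where $\mu_\eta(f)$ is the exact value. This covers every bounded observable of a real pool. The same bounds hold for an estimator of the density of states, with no condition linking $N$ and $\eta$.

For the growth rate, the method is consistent but very slow. We show (Theorem~\ref{thm:rate}) that, as $t\to\infty$, all limit points of $t^{-1}\log Y_t^j$ are almost surely of the form
\begin{equation}\label{eq:intro}
\Lambda-\frac{\chi}{\log^2N}+O\Big(\frac{\log\log N}{\log^3N}\Big),
\end{equation}
with $\chi>0$ explicit. The sign of this expression decides whether the complex pool collapses onto the real axis (Theorem~\ref{thm:trans}). A finite pool thus reports localization in a window of width of order $1/\log^2N$ on the delocalized side of the criterion.

To the best of our knowledge, neither question had a rigorous answer. The closest convergence result is due to Olvera-Cravioto~\cite{OC}. It gives Wasserstein bounds for Lipschitz recursions, which are uniform in $t$ when the recursion is a contraction. At $\eta=0$ the map~\eqref{eq:cavity} is not Lipschitz, and it expands trajectories when $\Lambda>0$. As for~\eqref{eq:intro}, Monthus and Garel~\cite{MG} described the pool as a travelling wave, and Tikhonov and Mirlin~\cite{TM} anticipated a $1/\log^2N$ error by analogy with the fronts of Brunet and Derrida~\cite{BD}. Bapst~\cite{Bapst} instead extrapolated pool estimates of a related free energy with the ansatz $b/\log N+c/\log^2N$. Our result shows that the growth rate has no $1/\log N$ term. The Brunet--Derrida correction was proved for branching random walks with selection in~\cite{BG}, and for the noisy KPP equation in~\cite{MMQ}. Those results do not apply here, because the increments along a line of descent are generated by the pool itself, and must be controlled for all times.

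This control comes from a backward error decomposition, in which the particle system is followed up to an intermediate time and the exact flow is used afterwards. We take this technique from the theory of Feynman--Kac particle systems: see Del Moral~\cite{DM} and, for the exact nonlinear form used here, Journel and Rousset~\cite{JR}. It requires that the derivatives of the flow be summable in time, uniformly in the initial law. Proving this for~\eqref{eq:cavity} is the main analytic step. We observe that the cavity map is holomorphic in the positive Fourier modes of its input law, and adapt the contraction argument of Earle and Hamilton~\cite{EH}.

The criterion $\Lambda<0$ is taken here as the target of the computation. We prove nothing about the spectral type of $H$, for which we refer to~\cite{AW,Bapst,AL}. We also leave open the coefficient of the last term in~\eqref{eq:intro} (see~\cite{BDMM} for the prediction on noisy fronts), and the accuracy of non-harmonic observables of a complex pool.

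Section~\ref{sec:results} states the assumption and the results. In Section~\ref{sec:proofs} the theorems are deduced from two deterministic statements, Propositions~\ref{prop:stab} and~\ref{prop:transfer}. These are proved in Section~\ref{sec:props}.

\section{Precise Results and Examples}\label{sec:results}

\subsection{Notations}

We write $\Hp$ for the open upper half-plane and $\overline\Hp=\Hp\cup\R$. Densities are identified with measures, $\|\cdot\|$ is the total variation (or $L^1$) norm, and $\check\mu$ is the image of $\mu$ under $x\mapsto-x$. For $\omega\in\overline\Hp$, $P_\omega$ is the Cauchy law with location $\re\omega$ and scale $\im\omega$, a Dirac mass if $\omega$ is real. We set $m=P_i$, which is invariant under $x\mapsto1/x$. For a probability $\nu$ on $\overline\Hp$ and a bounded measurable $f$ on $\R^p$, let
\[
\hat\nu=\int P_\omega\,\nu(\dd\omega),\qquad \hat f(\omega_1,\dots,\omega_p)=(P_{\omega_1}\otimes\dots\otimes P_{\omega_p})(f).
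\]
Thus $\hat f$ is the harmonic extension of $f$, and $\nu^{\otimes p}(\hat f)=\hat\nu^{\otimes p}(f)$.

\subsection{Mathematical setting}

The energy is absorbed into the potential: from now on $V$ stands for $V-E$, and $\rho$ is its density. Let $\eta\in[0,1]$. Given a deterministic $G_0\in\overline\Hp^N$, the pool is defined by
\begin{equation}\label{eq:pool}
G^j_{t+1}=\Big(V^j_{t+1}-i\eta-\sum_{k=1}^KG_t^{J_k}\Big)^{-1},\qquad1\leq j\leq N.
\end{equation}
The $V^j_{t+1}$ have density $\rho$, the indices $J_k=J_k(t+1,j)$ are uniform on $\{1,\dots,N\}$, and all of them are independent. Those with time index at most $t$ generate $\F_t$. The empirical measure is $\nu_t=\frac1N\sum_j\delta_{G^j_t}$.

Let $\rho_\eta=\rho*P_{i\eta}$. For a probability $\mu$ on $\R$, let $\Phi_\eta\mu$ be the image of $\rho_\eta*\check\mu^{*K}$ under $x\mapsto1/x$. Since $P_\omega*P_{\omega'}=P_{\omega+\omega'}$, and since $x\mapsto1/(v-x)$ maps $P_\omega$ to $P_{1/(v-\omega)}$, we have
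\begin{equation}\label{eq:proj}
\E\big[P_{G^j_{t+1}}\mid\F_t\big]=\Phi_\eta\hat\nu_t .
\end{equation}
Likewise, if $\nu$ is the law of a solution of~\eqref{eq:cavity}, then $\hat\nu$ is a fixed point of $\Phi_\eta$. This reduction to the real line is known~\cite{MD,PPPRS}. We will see that $\Phi_\eta$ has a unique fixed point, denoted $\mu_\eta$.

When $\eta=0$ and $G_0$ is real, the pool stays real and we write $X_t$ for $G_t$. The linearized imaginary parts start from some $Y_0\in(0,\infty)^N$ and follow
\begin{equation}\label{eq:lin}
Y^j_{t+1}=(X^j_{t+1})^2\sum_{k=1}^KY_t^{J_k}.
\end{equation}
To describe their growth, set $q=\rho*\check\mu_0^{*(K-1)}$ and define, on bounded measurable functions,
\begin{equation}\label{eq:T}
\T_sg(x)=K\int_\R q(x+u)\,w(x,u)^s\,g(1/u)\,\dd u,\qquad w(x,u)=\frac{1+|x|^2}{1+|u|^2}.
\end{equation}
Up to conjugation by $(1+x^2)^s$, this is the transfer operator of~\cite{ACAT}. Let $e^{\psi(s)}$ be its spectral radius. By Proposition~\ref{prop:transfer}, $\psi(s)/s$ has a unique minimizer $s_*$ in $(0,1)$. We set
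\[
\Lambda=\frac{\psi(s_*)}{s_*}=\psi'(s_*),\qquad\sigma^2=\psi''(s_*)>0,\qquad\chi=\frac{\pi^2s_*\sigma^2}2 .
\]
Since $\psi$ is convex and symmetric about $1/2$, $\Lambda$ has the sign of $\psi(1/2)$, which is the usual form of the criterion.

\subsection{Main assumption and results}

\begin{Ass}\label{ass}
There are a constant $A$ and a non-empty open interval $I_0\subset(-2\sqrt K,2\sqrt K)$ such that
\[
\rho(v)\leq\frac A{1+v^2}\quad\text{on }\R,\qquad\rho(v)\geq\frac1A\quad\text{on }I_0 .
\]
\end{Ass}

Throughout, $\rho$ belongs to a fixed $L^1$-compact set $\mathcal R$ of densities that satisfy Assumption~\ref{ass} with the same $A$ and $I_0$. The positive constants $c,C,N_0$, and those implied by $O(\cdot)$, depend only on $K$ and $\mathcal R$, and may change from line to line.

\begin{thm}\label{thm:conc}
For each $p\geq1$ there is a constant $C_p$ with the following property. For all $\eta\in[0,1]$, $N\geq1$, $t\geq0$, $G_0\in\overline\Hp^N$ and all measurable $f:\R^p\to[-1,1]$, the error $\mathcal E_t=\nu_t^{\otimes p}(\hat f)-\mu_\eta^{\otimes p}(f)$ satisfies
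\[
|\E\,\mathcal E_t|\leq C_p\Big(\frac1N+e^{-ct}\Big),\qquad
\Pb\Big(|\mathcal E_t|\geq u+C_p\Big(\frac1N+e^{-ct}\Big)\Big)\leq2e^{-Nu^2/C_p}\quad(u\geq0).
\]
\end{thm}

For $\eta>0$, let $n_\eta=\frac1\pi\E\im\langle\delta_0,(H-E-i\eta)^{-1}\delta_0\rangle$ be the smoothed density of states.

\begin{cor}\label{cor:dos}
The limit $n_0=\lim_{\eta\downarrow0}n_\eta$ exists. For all $\eta\in[0,1]$, the estimator
\[
\int\hat\rho\,(i\eta+\omega_1+\dots+\omega_{K+1})\,\nu_t(\dd\omega_1)\cdots\nu_t(\dd\omega_{K+1})
\]
of $n_\eta$ obeys the two bounds of Theorem~\ref{thm:conc}.
\end{cor}

\begin{proof}
Take $f(x)=\rho_\eta(x_1+\dots+x_{K+1})$, which is bounded by $A$. The estimator is $\nu_t^{\otimes(K+1)}(\hat f)$. For $\eta>0$, the Schur complement formula and integration over the potential at the origin give $n_\eta=\mu_\eta^{\otimes(K+1)}(f)$. This expression is continuous at $\eta=0$, because $\rho_\eta$ and $\mu_\eta$ are uniformly bounded densities that depend continuously on $\eta$ in $L^1$ (Proposition~\ref{prop:stab}).
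\end{proof}

The next two results concern $\eta=0$. For a constant $C_*$ depending only on $K$ and $\mathcal R$, put
\[
\Lambda_N^\pm=\Lambda-\frac\chi{\log^2N}\pm C_*\frac{\log\log N}{\log^3N}.
\]

\begin{thm}\label{thm:rate}
One can choose $C_*$ and $N_0$ so that, for all $N\geq N_0$ and all $(X_0,Y_0)\in\R^N\times(0,\infty)^N$, almost surely
\[
\Lambda_N^-\leq\liminf_{t\to\infty}\frac1t\log\min_jY^j_t\leq\limsup_{t\to\infty}\frac1t\log\max_jY^j_t\leq\Lambda^+_N .
\]
\end{thm}

The statement therefore applies to both the arithmetic and the geometric mean of the $Y_t^j$.

\begin{thm}\label{thm:trans}
One can choose $C_*$ and $N_0$ so that the following also holds. Let $N\geq N_0$, $\eta=0$ and $G_0\in\Hp^N$.
\begin{enumerate}
\item If $\Lambda_N^+<0$, then almost surely $\max_j\im G^j_t$ tends to $0$ exponentially fast.
\item If $\Lambda_N^->0$, then almost surely $\limsup_{t\to\infty}\max_j\im G^j_t>0$.
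\end{enumerate}
\end{thm}

\subsection{Examples}

\begin{exa}
For a potential uniform on $[-W/2,W/2]$, Assumption~\ref{ass} holds exactly when $|E|<W/2+2\sqrt K$, that is, in the whole interior of the spectrum. For a Gaussian or a Cauchy potential of width $W$ it holds for every $E$. In each case $W>0$ is arbitrary, and the constants are locally uniform in $(E,W)$.
\end{exa}

\begin{rem}
Suppose that, in one of these families, $\Lambda$ vanishes at $W=W_c$ and has a derivative $\Lambda'(W_c)<0$ there. Then $s_*=1/2$ at $W_c$, and Theorem~\ref{thm:trans} places the transition of the algorithm at
\[
W_c-\frac{\pi^2\,\psi''(1/2)}{4\,|\Lambda'(W_c)|}\,\frac{1+o(1)}{\log^2N}.
\]
\end{rem}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Stability of the flow and the transfer operator}

The densities $\rho_\eta$, for $\rho\in\mathcal R$ and $\eta\in[0,1]$, form an $L^1$-compact set and satisfy Assumption~\ref{ass} with a larger constant, which we still call $A$. Hence $\Phi_\eta\mu$ always has a density bounded by $A/x^2$. Moreover, for $k\leq K$,
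\begin{equation}\label{eq:conv}
\rho_\eta*\check\nu^{*k}\leq Cm\quad\text{if the probability $\nu$ has a density bounded by }A/x^2 .
\end{equation}
Indeed, the left-hand side is at most $A$, and if $k+1$ numbers add up to $u$, one of them has modulus at least $|u|/(k+1)$.

The map $\Phi_\eta$ is a polynomial on signed measures, and we denote its derivatives by $\D$ and $\D^2$.

\begin{prop}\label{prop:stab}
For all $\eta\in[0,1]$, $t\geq0$, all probabilities $\mu$ on $\R$ and all signed measures $\xi,\xi'$ of mass zero,
\[
\|\D\Phi_\eta^t(\mu)\xi\|\leq Ce^{-ct}\|\xi\|,\qquad\|\D^2\Phi_\eta^t(\mu)(\xi,\xi')\|\leq Ce^{-ct}\|\xi\|\|\xi'\| .
\]
The map $\Phi_\eta$ has a unique fixed point $\mu_\eta$. It satisfies $cm\leq\mu_\eta\leq Cm$, and is Lipschitz in total variation as a function of $\rho_\eta$.
\end{prop}

In particular $cm\leq q\leq Cm$. The convolution of two Cauchy densities is explicit, and gives
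\begin{equation}\label{eq:moment}
\sup_x\int w(x,u)\,q(x+u)\,\dd u\leq C.
\end{equation}

\begin{prop}\label{prop:transfer}
The function $\psi$ is analytic on $(0,1)$, with $\psi''>0$ and $\psi(s)=\psi(1-s)$. The equation $s\psi'(s)=\psi(s)$ has a unique root $s_*\in(0,1)$. There is $\gamma>0$, depending only on $K$ and $\mathcal R$, with $2\gamma\leq s_*\leq1-2\gamma$, and $c\leq\sigma^2\leq C$. On the complex disc $|s-s_*|<c$, $\psi$ extends holomorphically, and there are functions $h_s$, holomorphic in $s$, such that
\[
\T_sh_s=e^{\psi(s)}h_s,\qquad|\psi(s)|+\|h_s\|_\infty\leq C,\qquad h_s\geq c\ \text{ for real }s .
\]
\end{prop}

We record two consequences of~\eqref{eq:moment}. For $a\in[\gamma,1-\gamma]$, $x\in\R$, $r\geq0$, and any function $0\leq g\leq Cq$,
\begin{align}
\int w(x,u)^a\,\one_{\{|\log w(x,u)|\geq r\}}\,q(x+u)\,\dd u&\leq Ce^{-\gamma r},\label{eq:tail}\\
\int w(x,u)^a\,g(x+u)\,\dd u&\leq C\|g\|^{\gamma}.\label{eq:holder}
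\end{align}
The first is Markov's inequality and the second is H\"older's.

\subsection{Proof of Theorem~\ref{thm:conc}}

Write $\Phi=\Phi_\eta$ and $\varphi_r(\mu)=(\Phi^r\mu)^{\otimes p}(f)$. By Proposition~\ref{prop:stab}, the first two derivatives of $\varphi_r$ at any probability, in directions of mass zero, have norm at most $C_pe^{-cr}$. Fix $t$. For $1\leq n\leq t$ and $0\leq j\leq N$, define the probability
\[
\mu_{n,j}=\frac1N\sum_{i\leq j}P_{G^i_n}+\frac{N-j}N\,\Phi\hat\nu_{n-1}.
\]
Then $\mu_{n,N}=\hat\nu_n$ and $\varphi_{t-n}(\mu_{n,0})=\varphi_{t-n+1}(\hat\nu_{n-1})$. This gives the backward error decomposition
\[
\mathcal E_t=\varphi_t(\hat\nu_0)-\varphi_t(\mu_\eta)+\sum_{n=1}^t\sum_{j=1}^N\big(\varphi_{t-n}(\mu_{n,j})-\varphi_{t-n}(\mu_{n,j-1})\big).
\]
The first difference is at most $C_pe^{-ct}$ in modulus. The increment $\xi_{n,j}=\mu_{n,j}-\mu_{n,j-1}=\frac1N(P_{G^j_n}-\Phi\hat\nu_{n-1})$ has mass zero and norm at most $2/N$. By~\eqref{eq:proj}, it is centered given $\F_{n-1}$ and $G^1_n,\dots,G^{j-1}_n$.

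By Taylor's formula, the term $(n,j)$ of the sum equals $\D\varphi_{t-n}(\mu_{n,j-1})\xi_{n,j}$ up to an error at most $C_pe^{-c(t-n)}/N^2$. These errors add up to at most $C_p/N$. The linear terms are martingale differences in the lexicographic order. They are bounded by $C_pe^{-c(t-n)}/N$, and the squares of these bounds add up to at most $C_p/N$. Taking expectations gives the bias bound, and Azuma's inequality gives the deviation bound. \qed

\subsection{Test functions for the imaginary parts}

In the rest of this section $\eta=0$ and $\Phi=\Phi_0$. We use exponentials modulated by a sine, as in the study of branching processes in a strip~\cite{BD,BBS}. Here they are built from the complex eigenfunctions of $\T_s$. For a speed $v$ and a function $F$ on $\R^2$, set
\[
\M F(x,z)=K\int F\big(1/u,\ z+\log w(x,u)-v\big)\,q(x+u)\,\dd u .
\]
For $L>0$, let $\theta=\pi/L$, $L_1=L-(7/\gamma)\log L$, and
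\[
v^\pm(L)=\Lambda-\frac1{s_*}\Big(\frac{\sigma^2\theta^2}2\mp2\theta^3\Big).
\]

\begin{lem}\label{lem:test}
Let $L$ be large. In each of the following cases there are $a=s_*+O(\theta^2)$ and a function $0\leq F(x,z)\leq Ce^{az}$ with the stated properties.
\begin{enumerate}
\item For $v=v^+(L)$: $F\geq c\theta e^{az}$, the map $y\mapsto F(x,\log y)$ is subadditive, and
\[
\M F\leq(1+CL^{-6})F+C\quad\text{for }z\leq L_1 .
\]
\item For $v=v^-(L)$: $F(x,L/2)\geq ce^{aL/2}$, and wherever $F>0$,
\[
F\geq\theta^4,\qquad-C\leq z\leq L+C,\qquad\M F\geq e^{\theta^3}F+c\theta^3e^{az}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $v=v^\pm(L)$. For real $a$ near $s_*$,
\[
\theta^{-1}\im\psi(a+i\theta)=\Lambda+\sigma^2(a-s_*)+O\big((a-s_*)^2+\theta^2\big).
\]
By the intermediate value theorem, this equals $v$ for some $a=s_*+O(\theta^2)$. Put $s=a+i\theta$. Then $\delta=\psi(s)-sv$ is real. With $\delta_0=\psi(a)-av$, Taylor's formula gives
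\[
\delta_0=s_*(\Lambda-v)+O(\theta^4),\qquad\delta=\delta_0-\tfrac12\sigma^2\theta^2+O(\theta^4)=\mp2\theta^3+O(\theta^4).
\]
Since $\|h_s-h_a\|_\infty\leq C\theta$, we can write $h_s=|h_s|e^{i\theta\beta}$ with $c\leq|h_s|\leq C$ and $|\beta|\leq C$. The functions
\[
U=\im\big(h_s(x)e^{sz}\big)=|h_s(x)|\,e^{az}\sin\big(\theta(z+\beta(x))\big),\qquad U_0=h_a(x)e^{az}
\]
satisfy $\M U=e^\delta U$ and $\M U_0=e^{\delta_0}U_0$.

\emph{Case 1.} Here $\delta<0$. Let $g(r)=\sin(\theta r)$ on $[1/\gamma,L-1/\gamma]$ and $g(r)=\sin(\theta/\gamma)$ elsewhere, and take
\[
F=|h_s(x)|\,e^{az}g(z+\beta(x)).
\]
The upper and lower bounds on $F$ are clear. As $\theta\cot(\theta r)\leq1/r$, we have $\partial_z\log F\leq a+\gamma\leq1$. So $F(x,\log y)/y$ is non-increasing in $y$, which implies subadditivity. Next, $|F-U|\leq C+Ce^{az}\one_{\{z\geq L-C\}}$. For $z\leq L_1$ we also have $U\leq F+C$, so~\eqref{eq:tail} yields
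\[
\M F\leq e^\delta U+C+Ce^{az}e^{-\gamma(L-z)}\leq F+C+CL^{-7}\theta^{-1}F .
\]

\emph{Case 2.} Here $\delta\geq\theta^3$. Take
\[
F_0=(U+\theta U_0)\,\one_{\{-L/2\leq z\leq3L/2\}},\qquad F=F_0\,\one_{\{F_0\geq\theta^4\}}.
\]
The bound at $z=L/2$ is clear. If $F(x,z)>0$, the sine is larger than $-C\theta$, which forces $-C\leq z\leq L+C$. From such a point, leaving $[-L/2,3L/2]$ requires $|\log w|\geq L/3$. Using $F\geq F_0-\theta^4$ and~\eqref{eq:tail}, we get
\[
\M F\geq e^\delta F+\theta(e^{\delta_0}-e^\delta)U_0-Ce^{az}e^{-\gamma L/3}-K\theta^4 .
\]
The second term is at least $c\theta^3e^{az}$. Since $z\geq-C$, it absorbs the last two.
\end{proof}

\subsection{Estimates on one block of time}

Let $y^j_t=Y_t^j/(1+(X_t^j)^2)$. Then~\eqref{eq:lin} becomes
\begin{equation}\label{eq:y}
y^j_{t+1}=\sum_{k=1}^Kw\big(G_t^{J_k},1/G^j_{t+1}\big)\,y_t^{J_k},
\end{equation}
with $G=X$. This recursion is linear and order preserving. Set
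\[
\ell=\log N,\qquad T=\lceil\ell^5\rceil,\qquad t_0=\lceil C_0\ell\rceil,\qquad B=21+7/\gamma,\qquad L_\pm=\frac{\ell\pm B\log\ell}{s_*},
\]
where $C_0$ is a large constant, and let $v_\pm=v^\pm(L_\pm)$. In Lemma~\ref{lem:test} we then have $aL_\pm=\ell\pm B\log\ell+O(1/\ell)$, and
\begin{equation}\label{eq:vpm}
v_\pm=\Lambda-\chi\ell^{-2}+O(\ell^{-3}\log\ell).
\end{equation}
We always assume $N\geq N_0$. In the next three lemmas the pool is real and $X_0$ is arbitrary. Let $\Delta_t=\|\rho*\check\nu_t-\rho*\check\mu_0\|$.

\begin{lem}\label{lem:delta}
For $t\geq t_0-1$, $\Pb(\Delta_t>N^{-1/8})\leq CN^{-1/8}$.
\end{lem}

\begin{proof}
Theorem~\ref{thm:conc}, applied to $x\mapsto\rho(v+x)/A$, gives $\E|\rho*\check\nu_t-\rho*\check\mu_0|(v)\leq CN^{-1/2}$ for every $v$. We have $\Delta_t=2\int(\rho*\check\mu_0-\rho*\check\nu_t)_+$ and $\rho*\check\mu_0\leq Cm$. Splitting the integral at $|v|=N^{1/4}$ gives $\E\Delta_t\leq CN^{-1/4}$.
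\end{proof}

Replacing one convolution factor at a time, we also have
\begin{equation}\label{eq:telescope}
\|\rho*\check\nu_t^{*(K-1)}-q\|\leq K\Delta_t,\qquad\|\Phi\nu_t-\mu_0\|\leq K\Delta_t .
\end{equation}

\begin{lem}\label{lem:upper}
Start~\eqref{eq:y} at time $t_0$ from $y_{t_0}\equiv1$. With probability at least $1-C\ell^{-5}$,
\[
\log\max_jy^j_{t_0+T}\leq v_+T+C\ell .
\]
\end{lem}

\begin{proof}
Take $L=L_+$, $v=v_+$ and $F$ as in the first case of Lemma~\ref{lem:test}. Let $z_t^j=\log y_t^j-v(t-t_0)$. Call a particle \emph{regular} if its $K$ parent indices are distinct, or if all its parents satisfy $|X|\leq N^{1/4}$. An index is repeated with probability at most $K^2/N$, independently of the previous generation. Hence a given generation $t\geq2$ contains an irregular particle with probability at most $CN^{-1/4}$.

Let $\Omega_t$ be the event that $\Delta_r\leq N^{-1/8}$ for $t_0-1\leq r\leq t$, and that all particles of the generations $t_0\leq r\leq t$ are regular and have $z^j_r\leq L_1$. Put
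\[
Z_t=\sum_{j\text{ regular}}F(X^j_t,z^j_t).
\]
For $t\geq t_0$, subadditivity gives
\begin{equation}\label{eq:sub}
Z_{t+1}\one_{\Omega_t}\leq\one_{\Omega_{t-1}}\sum_{j\text{ regular}}\ \sum_{k=1}^K\one_{\{J_k\text{ regular},\ z_t^{J_k}\leq L_1\}}\,F\Big(X^j_{t+1},\ z_t^{J_k}+\log w\big(X_t^{J_k},1/X^j_{t+1}\big)-v\Big).
\end{equation}
We take the expectation given $\F_{t-1}$, on $\Omega_{t-1}$. Given $\F_{t-1}$, the triples $(X^i_t,z^i_t,\one_{\{i\text{ regular}\}})$ are i.i.d., and $X^i_t$ has law $\nu=\Phi\nu_{t-1}$.

Suppose first that the parent indices of $j$ are distinct. Given these indices and the triple of the parent $J_k$, the variable $X_t^{J_k}+1/X^j_{t+1}$ has density $q'=\rho*\check\nu^{*(K-1)}$. By~\eqref{eq:conv} and~\eqref{eq:telescope}, $q'\leq Cq$ and $\|q'-q\|\leq CN^{-1/8}$. By~\eqref{eq:holder}, the conditional mean of the last factor in~\eqref{eq:sub} is therefore at most
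\[
K^{-1}\M F+CN^{-\gamma/8}e^{az}\leq K^{-1}\big((1+CL^{-6})F+C\big),
\]
evaluated at the parent, provided that $z_t^{J_k}\leq L_1$. All such terms together contribute at most $(1+CL^{-6})\E[Z_t\mid\F_{t-1}]+CN$.

Suppose now that $j$ is regular and has a repeated index. Then $w\leq1+N^{1/2}$, so the last factor is at most $CLN^{1/2}F(X_t^{J_k},z_t^{J_k})$. Since repetitions have probability at most $K^2/N$, these terms contribute at most $CLN^{-1/2}\E[Z_t\mid\F_{t-1}]$.

Thus $\bar Z_t=\E[Z_t\one_{\Omega_{t-1}}]$ satisfies $\bar Z_{t+1}\leq(1+CL^{-6})\bar Z_t+CN$ and $\bar Z_{t_0}\leq CN$. It follows that $\bar Z_t\leq CNT$ up to time $t_0+T$. A regular particle with $z^j_t>L_1$ makes $Z_t\geq c\theta e^{aL_1}\geq cN\ell^{B-1-7/\gamma}=cN\ell^{20}$. By Markov's inequality and Lemma~\ref{lem:delta},
\[
\Pb(\Omega_{t_0+T}^c)\leq CTN^{-1/8}+CT^2\ell^{-20}\leq C\ell^{-5}.\qedhere
\]
\end{proof}

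\begin{lem}\label{lem:lower}
Start~\eqref{eq:y} at time $t_0$ from $y_{t_0}\equiv1$. With probability at least $1-C\ell^{-5}$, at least $\ell^5$ indices $j$ satisfy
\[
\log y^j_{t_0+T}\geq v_-T-C\ell .
\]
\end{lem}

\begin{proof}
Take $L=L_-$, $v=v_-$ and $F$ as in the second case of Lemma~\ref{lem:test}. Then $\sup F\leq Ce^{aL}$. Let $\Theta=L^{17}e^{aL}$. A \emph{cloud} at time $t$ is a set $I$ of indices, with labels $(z_i)_{i\in I}$, such that
\[
z_i\leq\log y^i_t-v(t-t_0)+\frac L2,\qquad F(X^i_t,z_i)>0,\qquad\Theta\leq\sum_{i\in I}F(X^i_t,z_i)\leq2\Theta .
\]
Any cloud has $cL^{17}\leq|I|\leq2\Theta\theta^{-4}\leq CN\ell^{-7/\gamma}$. Since $\sup F\leq\Theta$, a labelled set that satisfies the first condition, and whose sum is at least $\Theta$, contains a cloud. At time $t_0$ the labels $z_i=L/2$ give a sum at least $cNe^{aL/2}\geq\Theta$, so a cloud exists.

Suppose that an $\F_t$-measurable cloud is given and that $\Delta_t\leq N^{-1/8}$. If exactly one of the indices $J_1,\dots,J_K$ of a new particle $j$ lies in $I$, say $J_k=i$, give $j$ the label
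\[
z'_j=z_i+\log w(X_t^i,1/X^j_{t+1})-v
\]
and set $\zeta_j=F(X^j_{t+1},z'_j)$. Otherwise set $\zeta_j=0$. By~\eqref{eq:y}, the new labels satisfy the first condition at time $t+1$. Given $\F_t$, the $\zeta_j$ are i.i.d., and their sum $S$ has mean
\[
\bar S=K\sum_{i\in I}\int F\big(1/u,\ z_i+\log w(X^i_t,u)-v\big)\,\tilde q(X^i_t+u)\,\dd u,
\]
where $\tilde q=\rho*\big(\frac1N\sum_{i\notin I}\delta_{-X^i_t}\big)^{*(K-1)}$. By~\eqref{eq:telescope},
\[
\|\tilde q-q\|\leq K(\Delta_t+|I|/N)\leq C\ell^{-7/\gamma}.
\]
Applying~\eqref{eq:holder} to $(q-\tilde q)_+$, and then Lemma~\ref{lem:test}, we obtain
\[
\bar S\geq\sum_{i\in I}\big(\M F(X^i_t,z_i)-C\ell^{-7}e^{az_i}\big)\geq e^{\theta^3}\Theta .
\]
The conditional variance of $S$ is at most $\bar S\sup F$. Chebyshev's inequality gives
\[
\Pb(S<\Theta\mid\F_t)\leq\frac{\bar S\,\sup F}{(\bar S-\Theta)^2}\leq\frac{Ce^{aL}}{\theta^6\Theta}\leq CL^{-11}.
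\]
If $S\geq\Theta$, we extract a cloud at time $t+1$. By Lemma~\ref{lem:delta}, there is thus a cloud at time $t_0+T$ with probability at least $1-CT(L^{-11}+N^{-1/8})$. It has at least $\ell^5$ elements, whose labels are at least $-C$.
\end{proof}

It remains to pass from many particles to all of them, and to control exceptional steps. For a real or complex pool, define
\[
d_t=\log K+\max_j\log\big((1+|G^j_t|^2)(1+|G^j_t|^{-2})\big),\qquad r_t=(d_t-4\ell)_+ .
\]
Every weight in~\eqref{eq:y} lies between $e^{-d_{t+1}}$ and $e^{d_t}/K$. We have $\Pb(|G^j_t|>R\mid\F_{t-1})\leq2A/R$, and $|G^j_t|^{-1}\leq|V^j_t|+\sum_k|G_{t-1}^{J_k}|$. Hence, for $t\geq2$,
\begin{equation}\label{eq:d}
\Pb(d_t>u\mid\F_{t-2})\leq CNe^{-u/2},\qquad\E[r_t+r_t^2\mid\F_{t-2}]\leq C/N .
\end{equation}
The Borel--Cantelli lemma, and the martingale law of large numbers along even and odd times, show that almost surely
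\begin{equation}\label{eq:lln}
d_t=o(t),\qquad\limsup_{t\to\infty}\frac1t\sum_{n=2}^tr_n\leq\frac CN .
\end{equation}

\begin{lem}\label{lem:block}
Let $T'=T+2t_0$ and $y_0\equiv1$. For every real initial pool, with probability at least $1-C\ell^{-5}$,
\begin{align}
\log\max_jy^j_{T'}&<v_+T'+C\ell^2+\sum_{t=0}^{T'-1}r_t,\label{eq:blockup}\\
\log\min_jy^j_{T'}&>v_-T'-C\ell^2-\sum_{t=1}^{T'}r_t .\label{eq:blocklow}
\end{align}
\end{lem}

\begin{proof}
We use the bounds on the weights, with $d_t\leq4\ell+r_t$, during the first and the last $t_0$ steps. We use Lemmas~\ref{lem:upper} and~\ref{lem:lower} in between, by monotonicity. This gives~\eqref{eq:blockup}. It also gives~\eqref{eq:blocklow}, provided that every particle at time $T'$ descends from one of the particles supplied by Lemma~\ref{lem:lower}.

Let $n_t$ be the number of their descendants $t$ generations later, so that $n_0\geq\ell^5$. Given the past, $n_{t+1}$ is binomial with parameters $N$ and $\varpi=1-(1-n_t/N)^K\geq1-(1-n_t/N)^2$. Let $Q_t=(N-n_t)/(n_t+1)$. If $n_t\geq2$, the conditional mean of $Q_{t+1}$ is at most
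\[
\frac{1-\varpi}\varpi\leq\frac{N-n_t}{2n_t}\leq\frac34Q_t .
\]
By the maximal inequality, $n_t$ ever falls below $2$ with probability at most $2Q_0/(N-1)\leq4\ell^{-5}$. Since $Q_t\geq1/N$ when $n_t<N$, the probability that it does not, while $n_{t_0}<N$, is at most $N^2(3/4)^{t_0}$. This is at most $1/N$ for $C_0$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

Cut the time axis, from time $2$ on, into blocks of length $T'$. Call a block \emph{bad} if~\eqref{eq:blockup} or~\eqref{eq:blocklow} fails for the solution of~\eqref{eq:y} restarted from $1$ at the beginning of the block. By the Markov property, Lemma~\ref{lem:block} and the martingale law of large numbers, the upper frequency of bad blocks is almost surely at most $C\ell^{-5}$. On a bad block, both inequalities still hold with $C\ell T'$ in place of $C\ell^2$.

By linearity and monotonicity, these inequalities bound the increments of $\log\max_jy^j_t$ from above, and those of $\log\min_jy^j_t$ from below. We sum over the blocks and use~\eqref{eq:lln}, which also takes care of an incomplete last block. Almost surely,
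\[
\limsup_{t\to\infty}\frac1t\log\max_jy^j_t\leq v_++C\Big(\frac{\ell^2}{T'}+\ell^{-4}+\frac1N\Big)\leq v_++C\ell^{-3},
\]
and in the same way $\liminf_{t\to\infty}\frac1t\log\min_jy^j_t\geq v_--C\ell^{-3}$. Finally, $0\leq\log(Y^j_t/y^j_t)\leq d_t=o(t)$, and~\eqref{eq:vpm} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:trans}}

\emph{First case.} Write $G_0=X_0+iY_0$, and run~\eqref{eq:pool} from $X_0+\zeta Y_0$ with the same potentials and indices for every $\zeta$. The value $g(\zeta)$ of particle $j$ at time $t$ is a rational function with real coefficients that maps $\Hp$ into $\Hp$. Hence
\[
g(\zeta)=\alpha+b\zeta+\sum_k\frac{b_k}{x_k-\zeta},\qquad\alpha,x_k\in\R,\quad b,b_k\geq0 .
\]
Almost surely $g$ is regular at $0$, and differentiating~\eqref{eq:pool} gives $g'(0)=Y_t^j$. Therefore
\[
\im G^j_t=\im g(i)=b+\sum_k\frac{b_k}{1+x_k^2}\leq b+\sum_k\frac{b_k}{x_k^2}=Y^j_t,
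\]
and Theorem~\ref{thm:rate} applies.

\emph{Second case.} The quantities $y^j_t=\im G^j_t/(1+|G^j_t|^2)$ solve~\eqref{eq:y} exactly, and lie in $(0,1/2]$.

Consider the probability of~\eqref{eq:blocklow} as a function of the initial pool in $\overline\Hp^N$. At any real pool, both sides of~\eqref{eq:blocklow} are almost surely continuous in the initial pool. Since the inequality is strict, Fatou's lemma shows that its probability is lower semicontinuous there. The set of pools with $d_0\leq4\ell$ is compact. So there is $\varepsilon_N>0$ such that~\eqref{eq:blocklow} has probability at least $1-C\ell^{-5}$ whenever $d_0\leq4\ell$ and $\max_j\im G^j_0\leq\varepsilon_N$.

Almost surely, the blocks that start from such a pool and violate~\eqref{eq:blocklow} have upper frequency at most $C\ell^{-5}$. By~\eqref{eq:d}, those that start with $d_t>4\ell$ have upper frequency at most $C/N$. On the event $\max_j\im G^j_t\to0$, the proof of Theorem~\ref{thm:rate} therefore applies, and gives $\liminf\frac1t\log\min_jy^j_t\geq\Lambda_N^->0$. As $y^j_t\leq1/2$, this event has probability zero. \qed

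\section{Proof of Propositions~\ref{prop:stab} and~\ref{prop:transfer}}\label{sec:props}

In Sections~\ref{ss:doeblin} to~\ref{ss:stab} we write $\Phi$ for $\Phi_\eta$, $\rho$ for $\rho_\eta$, and $V$ for a variable with density $\rho_\eta$. Recall that $\rho_\eta$ ranges over an $L^1$-compact set on which Assumption~\ref{ass} holds uniformly. The measure $\D\Phi(\mu)\xi$ is the image of $K\rho*\check\xi*\check\mu^{*(K-1)}$ under $x\mapsto1/x$. At any probability, $\D\Phi$ and $\D^2\Phi$ have norms at most $K$ and $K^2$, and send directions of mass zero to measures of mass zero.

\subsection{A two-sided Doeblin bound}\label{ss:doeblin}

\begin{lem}\label{lem:doeblin}
There are $n_0$ and $c_0,C_1>0$ such that $c_0m\leq\Phi^t\mu\leq C_1m$ for all probabilities $\mu$ and all $t\geq n_0$.
\end{lem}

\begin{proof}
The upper bound holds for $t\geq2$ by~\eqref{eq:conv}.

We next consider supports in the circle $\R\cup\{\infty\}$. Let $g_v(x)=1/(v-Kx)$. If $x$ is in the support of $\mu$ and $v\in I_0$, then $g_v(x)$ is in the support of $\Phi\mu$. To see this, take $V$ near $v$ and all $K$ inputs near $x$, with a common sign if $x=\infty$.

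For $v\in I_0$, the M\"obius map $g_v$ is elliptic, with rotation number $\pm\frac1\pi\arccos\frac v{2\sqrt K}$ modulo one. Choose lifts $\tilde g_v$ that are continuous in $v$, the circle having length one. Their rotation numbers $\tau(v)$ are not constant on $I_0$, and $|\tilde g_v^n(x)-x-n\tau(v)|<1$. Fix $n$ such that $n\tau$ varies by more than $3$ on $I_0$. Then, for every $x$, the map $v\mapsto g^n_v(x)$ sends $I_0$ onto the whole circle. So $\Phi^n\mu$ has full support for every $\mu$.

The set $\{\mu\leq C_1m\}$ is weakly compact, and $(\rho,\mu)\mapsto\Phi^n\mu$ is weakly continuous, because the denominator has no atom at $0$. For a non-empty open interval $I$, the function $(\rho,\mu)\mapsto\Phi^n\mu(I)$ is then positive and lower semicontinuous on a compact set. Hence $\Phi^t\mu(I)\geq c_I>0$ for all $t\geq n+2$ and all $\mu$.

Let $t\geq n+2$, and let $X_1,\dots,X_K$ be independent with law $\Phi^t\mu$. The density of $V-\sum_kX_k$ at $u$ is at least $A^{-1}\Pb(\sum_kX_k\in I_0-u)$. For $|u|\leq R$, the interval $(I_0-u)/K$ contains one of finitely many fixed intervals, so this density is at least some $c_R>0$. With $R=1$, we get $\Phi^{t+1}\mu\geq cm$ on $\{|x|\geq1\}$.

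Now let $t\geq n+3$. By the upper bound, there is a fixed $R$ such that $|V-X_2-\dots-X_K|\leq R$ with probability at least $1/2$. The lower bound on the tails of $X_1$ shows that the density of $V-\sum_kX_k$ is at least $c/u^2$ for $|u|\geq R+1$. It is at least $c_{R+1}$ elsewhere. Thus $\Phi^{t+1}\mu\geq c_0m$.
\end{proof}

\subsection{Analytic discs of probability measures}

Let $\ce(x)=(x-i)/(x+i)$. This map sends $m$ to the uniform law on the unit circle. We call \emph{disc} a family $(\lambda_\zeta)_{|\zeta|<1}$ of probabilities on $\R$ such that $\zeta\mapsto\lambda_\zeta(\ce^n)$ is holomorphic for every $n\geq1$.

\begin{lem}\label{lem:disc}
If $(\lambda_\zeta)$ is a disc, so is $(\Phi\lambda_\zeta)$.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the space of bounded continuous functions on $\overline\Hp$ that are holomorphic in $\Hp$. By Fej\'er's theorem, each $f\in\mathcal A$ is a bounded pointwise limit on $\R$ of polynomials in $\ce$. Hence $\lambda_\zeta(f)$ is holomorphic in $\zeta$ for every disc.

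The space $\mathcal A$ is stable under convolution with a probability on $\R$. So for two discs $\lambda,\lambda'$ and $f\in\mathcal A$, the bounded function $(\zeta,\zeta')\mapsto(\lambda_\zeta*\lambda'_{\zeta'})(f)$ is holomorphic in each variable. It is then jointly holomorphic, and restricting it to the diagonal shows that $(\lambda_\zeta*\lambda'_\zeta)$ is a disc. Constant families are discs, so $(\check\rho*\lambda_\zeta^{*K})$ is one. Its image under $x\mapsto-1/x$ is $(\Phi\lambda_\zeta)$, and $\ce(-1/x)=-\ce(x)$.
\end{proof}

For $M\geq1$, let $\Pi$ be the Fej\'er operator
\[
\Pi\xi=\sum_{|n|\leq M}\Big(1-\frac{|n|}{M+1}\Big)\,\xi(\ce^n)\,\ce^{-n}\,m .
\]
It preserves mass, has norm one, and converges strongly to the identity on $L^1$ as $M\to\infty$.

\begin{lem}\label{lem:schwarz}
If $\mu\geq c_0m$ is a probability and $\xi$ has mass zero, then for all $t\geq0$,
\[
\|\Pi\,\D\Phi^t(\mu)\,\Pi\xi\|\leq CM^2e^{-ct}\|\xi\| .
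\]
\end{lem}

\begin{proof}
Assume $\|\xi\|=1$. Then $\Pi\xi=(g+\bar g)m$, where $g=\sum_{n=1}^Mg_n\ce^{-n}$ and $|g_n|\leq1$. Let $r=c_0/(2M)$ and
\[
\lambda^{(0)}_\zeta=\mu+r\big(\zeta g+\bar\zeta\bar g\big)m .
\]
These are probabilities, and $\lambda^{(0)}_\zeta(\ce^n)=\mu(\ce^n)+r\zeta g_n$ for $n\geq1$, with $g_n=0$ when $n>M$. So they form a disc.

We now dilate this disc about its center every $n_0$ steps, following the idea of~\cite{EH}. With $\kappa=c_0/C_1$, set
\[
\lambda_\zeta^{(j+1)}=(1+\kappa)\,\Phi^{n_0}\lambda_\zeta^{(j)}-\kappa\,\Phi^{n_0}\lambda_0^{(j)} .
\]
These measures have mass one, and they are non-negative by Lemma~\ref{lem:doeblin}. By Lemma~\ref{lem:disc}, each $\lambda^{(j)}$ is a disc. Its center is $\Phi^{jn_0}\mu$, and its derivative at $\zeta=0$ along the real axis is $r(1+\kappa)^j\,\D\Phi^{jn_0}(\mu)\Pi\xi$.

Write $t=jn_0+k$ with $0\leq k<n_0$. For $n\geq1$, the function $\zeta\mapsto(\Phi^k\lambda_\zeta^{(j)})(\ce^n)$ is holomorphic and bounded by $1$ on the unit disc. Cauchy's estimate at $0$ gives
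\[
\big|\big(\D\Phi^t(\mu)\Pi\xi\big)(\ce^n)\big|\leq r^{-1}(1+\kappa)^{-j}.
\]
The measure $\D\Phi^t(\mu)\Pi\xi$ is real and has mass zero. So the same bound holds for negative $n$, and the mode $n=0$ vanishes. It remains to sum over $|n|\leq M$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stab}}\label{ss:stab}

We first claim that the measures $\D\Phi^2(\mu)\xi$, with $\mu$ a probability, $\|\xi\|\leq1$ and $\rho$ varying, form a relatively compact subset of $L^1$. Indeed, $\mu'=\Phi\mu$ and $\xi'=\D\Phi(\mu)\xi$ have norm at most $K$ and densities bounded in modulus by $KA/x^2$. The signed measures $\check\xi'*(\check\mu')^{*(K-1)}$ are therefore bounded and uniformly tight. By the Kolmogorov--Riesz criterion, their convolutions with the elements of a compact subset of $L^1$ are relatively compact. Finally, taking images under $x\mapsto1/x$ is an isometry of $L^1$.

We can thus fix $M$ such that $\|(1-\Pi)\D\Phi^2(\mu)\|\leq1/2$ for all $\mu$ and $\rho$. At the cost of a factor $K^{n_0}$, we may assume that $\Phi^t\mu\geq c_0m$ for all $t\geq0$. Consider the operators
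\[
\mathsf A_j=\D\Phi^2(\Phi^{2j-2}\mu),\qquad\mathsf B_j=(1-\Pi)\mathsf A_j
\]
on measures of mass zero. In $\D\Phi^{2n}(\mu)=\mathsf A_n\cdots\mathsf A_1$, expand each factor as $\Pi\mathsf A_j+\mathsf B_j$, and group the terms according to the first and the last occurrence of $\Pi$:
\begin{align*}
\mathsf A_n\cdots\mathsf A_1={}&\mathsf B_n\cdots\mathsf B_1+\sum_i\mathsf B_n\cdots\mathsf B_{i+1}\,\Pi\mathsf A_i\,\mathsf B_{i-1}\cdots\mathsf B_1\\
&+\sum_{i<j}\mathsf B_n\cdots\mathsf B_{j+1}\,\big(\Pi\mathsf A_j\cdots\mathsf A_{i+1}\Pi\big)\,\mathsf A_i\,\mathsf B_{i-1}\cdots\mathsf B_1 .
\end{align*}
By Lemma~\ref{lem:schwarz}, the factor in parentheses has norm at most $Ce^{-c(j-i)}$. Together with $\|\mathsf B_j\|\leq1/2$ and $\|\mathsf A_i\|\leq K^2$, this bounds the product by $Cn^2e^{-cn}$. The first estimate follows, with a smaller $c$. The second one follows from the first and from the chain rule
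\[
\D^2\Phi^t(\mu)(\xi,\xi')=\sum_{j=0}^{t-1}\D\Phi^{t-j-1}(\Phi^{j+1}\mu)\,\D^2\Phi(\Phi^j\mu)\big(\D\Phi^j(\mu)\xi,\ \D\Phi^j(\mu)\xi'\big).
\]

Integrating along segments gives $\|\Phi^t\mu-\Phi^t\mu'\|\leq Ce^{-ct}\|\mu-\mu'\|$. So there is a unique fixed point $\mu_\eta$, and Lemma~\ref{lem:doeblin} bounds it. If $\mu'$ is the fixed point for another density $\rho'$, then $\|\Phi\mu'-\mu'\|\leq\|\rho-\rho'\|$, and
\[
\|\mu_\eta-\mu'\|\leq\sum_{t\geq0}\|\Phi^{t+1}\mu'-\Phi^t\mu'\|\leq C\|\rho-\rho'\| .\qquad\qed
\]

\subsection{Proof of Proposition~\ref{prop:transfer}}

\emph{The leading eigenvalue.} We have~\eqref{eq:moment}, $q\leq Cm$, and $w(x,u)^{-1}\leq2(1+(x+u)^2)$. Hence $s\mapsto\T_s$ is holomorphic in operator norm for $-1/4<\re s<1$. For $s\in[0,1]$, write $\T_sg(x)=\int k_s(x,u)g(1/u)\,m(\dd u)$, where
\[
k_s(x,u)=\pi K\,q(x+u)\,(1+x^2)^s(1+u^2)^{1-s}=k_{1-s}(u,x).
\]
This symmetry goes back to~\cite{ACAT}. From $cm\leq q\leq Cm$ we get:
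\begin{itemize}
\item $\int k_s(x,u)\,m(\dd u)\leq C$, by~\eqref{eq:moment};
\item $\int_{|u|\geq1}k_s(x,u)\,m(\dd u)\geq c$, by keeping only $|x+u|\leq2$;
\item $k_s(x,u)\leq C$ if $\min(|x|,|u|)\leq1$, and $k_s(x,u)\geq c$ if $\max(|x|,|u|)\leq1$.
\end{itemize}
By symmetry, the first two bounds also hold with the variables exchanged. Splitting at $|u|=1$ gives $\int k_s(x,u)k_s(1/u,u')\,m(\dd u)\leq C$. Moreover,
\[
\int_{|u|\geq1}\int_{|u'|\leq1}k_s(x,u)\,k_s(1/u,u')\,k_s(1/u',u'')\,m(\dd u')\,m(\dd u)\geq c .
\]
Therefore $c\,m(g)\leq\T_s^3g\leq C\,m(g)$ for all $g\geq0$.

By Birkhoff's theorem~\cite{Bir}, an operator with such bounds has an algebraically simple positive eigenvalue, with an eigenfunction bounded above and below, and the rest of its spectrum lies in a smaller disc. The same is then true of $\T_s$. Normalize its eigenfunction by $m(h_s)=1$. By analytic perturbation theory~\cite[Chapter~VII]{Kato}, $\psi$ and $h_s$ are holomorphic near each point of $[0,1)$. Reversing the order of the integration variables gives $m(\T_s^n\one)=m(\T_{1-s}^n\one)$, so $\psi(s)=\psi(1-s)$. Also, $\psi(0)=\log K$.

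\emph{Strict convexity.} For $s\in[0,1)$, the density
\[
p_s(x,u)=Ke^{-\psi(s)}\,q(x+u)\,w(x,u)^s\,\frac{h_s(1/u)}{h_s(x)}
\]
defines a Markov transition from $x$ to $1/u$. By the bounds on $\T_s^3$, it has an invariant law equivalent to $m$. Let $\E_s$ denote the stationary expectation. Differentiate $\int p_s(x,u)\,\dd u=1$ once and twice in $s$, and integrate against the invariant law. With $b=\partial_s\log h_s$, this gives
\[
\psi'(s)=\E_s[\log w],\qquad\psi''(s)=\E_s\big[(\log w-\psi'(s)+b(1/u)-b(x))^2\big].
\]
Since $b$ is bounded and $\log w$ is not essentially bounded, $\psi''(s)>0$. At $s=0$ the invariant law is $\mu_0$, so $\psi'(0)=\mu_0(\log x^2)$.

\emph{Existence of $s_*$.} The function $s\psi'(s)-\psi(s)$ is strictly increasing on $(0,1)$. Its limits at $0$ and $1$ are $-\log K$ and $-\psi'(0)-\log K$. It therefore suffices to prove that
\begin{equation}\label{eq:lyap}
\mu_0(\log x^2)<-\log K .
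\end{equation}
We use the Jensen argument of Aizenman, Sims and Warzel~\cite{ASW}. For $\eta>0$, let $G$ be the Green function at the root of the rooted tree, and let $G_1,\dots,G_K$ be those of the subtrees, so that~\eqref{eq:cavity} holds pathwise. Since $P_\omega(\log x^2)=\log|\omega|^2$, Proposition~\ref{prop:stab} gives
\[
\E\log|G|^2=\mu_\eta(\log x^2)\longrightarrow\mu_0(\log x^2)\qquad(\eta\downarrow0).
\]
We have
\begin{equation}\label{eq:im}
\im G=|G|^2\Big(\eta+\sum_k\im G_k\Big).
\end{equation}
In particular $\eta|G|^2\leq\im G\leq1/\eta$, so $\log\im G$ is integrable. Taking logarithms in~\eqref{eq:im},
\[
-\E\log|G|^2-\log K\geq\E\log\frac{\frac1K\sum_k\im G_k}{\prod_k(\im G_k)^{1/K}}\geq0 .
\]
Suppose that~\eqref{eq:lyap} fails. Then the middle term tends to $0$ with $\eta$, so the ratio of two independent copies of $\im G$ tends to $1$ in probability. Apply~\eqref{eq:im} to $G$ and to an independent copy $G'$. It follows that $|G|/|G'|\to1$ in probability. As $|G'|^{-1}$ is tight, we get $|G|^{-2}-|G'|^{-2}\to0$ in probability.

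On the other hand, conditionally on $G'$ and on the $G_k$, we have $|G|^{-2}=(V-\alpha)^2+\alpha'^2$ for some real constants $\alpha,\alpha'$. The density of $V$ is at most $A$, so
\[
\Pb\big(\big||G|^{-2}-|G'|^{-2}\big|\leq\varepsilon\big)\leq C\sqrt\varepsilon
\]
for all $\eta$ and $\varepsilon$. This contradiction proves~\eqref{eq:lyap}.

\emph{Uniformity.} By Proposition~\ref{prop:stab}, $q$ depends continuously on $\rho$ in $L^1$. By H\"older's inequality and~\eqref{eq:moment}, $\T_s$ is then jointly continuous in $(\rho,s)$, in operator norm, for $0<\re s<1$. So are the isolated eigenvalue and its eigenfunction near the real segment $(0,1)$, together with their derivatives in $s$. Hence $s_*$ and $\sigma^2$ are continuous in $\rho$, and the compactness of $\mathcal R$ gives the uniform bounds. \qed

\end{document}
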